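\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Card}{Card}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[A short proof of the Boucksom-Zariski decomposition]{A short proof of the Boucksom-Zariski decomposition on symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kapustka, Mongardi, Pacienza and Pokora, effective Weil
divisors on a compact K\"ahler variety with symplectic singularities have a
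Zariski decomposition with respect to the Beauville-Bogomolov-Fujiki form. We
give a short proof. One orthogonality lemma yields the required properties of
the form, and the positive part is a subdivisor on which the form is largest.
We also justify the rationality of the coefficients when the form is only
real-valued. On a projective irreducible symplectic manifold of Picard number
$\rho$, the same step bounds the denominators by $2^{\rho-1}$.
\end{abstract}

\maketitle

\section{Introduction}

On a projective surface, an effective divisor splits into a nef part, which
carries all the sections, and a negative definite part orthogonal to it.
Boucksom \cite{Bou} showed that the same happens on an irreducible symplectic
manifold, with the Beauville-Bogomolov-Fujiki form in the role of the
intersection pairing. Kapustka, Mongardi, Pacienza and Pokora \cite{KMPP}
extended this form to Weil divisors on singular symplectic varieties (see
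Section \ref{ss:form}) and obtained the following result. It assumes neither
projectivity nor $\Q$-factoriality, and it is the starting point for the
treatment of pseudoeffective divisors in \cite{LMP2}.

\begin{thm}[{\cite[Theorem 1.1]{KMPP}}]\label{thm:main}
Let $X$ be a compact K\"ahler variety with symplectic singularities, let
$\sigma$ be a symplectic form on it, and put $q=q_{X,\sigma}$. Every effective
Weil $\Q$-divisor $D$ is in exactly one way a sum $D=P+N$ of effective Weil
$\Q$-divisors such that:
\begin{enumerate}
\item[1)] $P$ is $q$-nef: $q(P,E)\geq0$ for every effective Weil divisor $E$;
\item[2)] $q$ is negative definite on the real span of the components of $N$;
\item[3)] $q(P,N)=0$.
\end{enumerate}
This decomposition also satisfies:
\begin{enumerate}
\item[4)] $H^0(X,\cO_X(kP))=H^0(X,\cO_X(kD))$ for every integer $k\geq0$ such
that $kP$ and $kD$ are integral.
\end{enumerate}
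This applies in particular to effective $\Q$-Cartier divisors on a primitive
symplectic variety with its Beauville-Bogomolov-Fujiki form.
\end{thm}

The heart of the proof in \cite{KMPP} is the inequality $q(E,E')\geq0$ for
distinct prime divisors. It is obtained by taking an auxiliary Zariski
decomposition on a resolution and sorting its negative components into three
kinds. One kind is handled by a lemma of Kaledin, and another by a push-pull
computation over a non-compact open set. The abstract decomposition theorem of
Bauer, Caib\u ar and Kennedy \cite{BCK} is invoked twice, and 4) is proved by
removing base components one at a time.

Our proof uses none of these steps. We show that the pull-back of a Weil
divisor to a resolution is orthogonal to every exceptional divisor
(Lemma \ref{lem:orth}). As in Mumford's intersection theory on normal surfaces
\cite{Mum}, the inequality above and the invariance of $q$ under linear
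equivalence follow at once. We then maximize $q$ itself over all divisors
between $0$ and $D$. Conditions 1)--3) are read off from the first and second
variation at the maximum, and a single inequality gives both uniqueness and 4).

This argument, which occupies Section \ref{s:dec}, proves the theorem with real
coefficients. It gives rational coefficients as soon as $q$ is proportional to a
$\Q$-valued form, which is the setting of \cite{BCK}. In general $q$ has no such
property (Remark \ref{rem:irr}), a point that is not addressed in \cite{KMPP}.
To obtain the full statement, we show in Section \ref{s:rat} that a prime
divisor of negative square is dual to a rational curve. Only there do we use a
theorem of Brunella on foliations and the rational quotient. The second theorem
of \cite{KMPP} then follows in a few lines, with a better constant.

\begin{thm}\label{thm:den}
Let $X$ be a projective irreducible symplectic manifold of Picard number
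$\rho$, and let $D=P+N$ be the Boucksom-Zariski decomposition of a
pseudoeffective Cartier divisor. Then $\delta P$ and $\delta N$ are integral for
some integer $1\leq\delta\leq2^{\rho-1}$.
\end{thm}

The bound in \cite[Theorem 1.2]{KMPP} is $\big((4\Card A_X)^{\rho-1}\big)!$,
where $A_X$ is the discriminant group of $H^2(X,\mathbb Z)$. It rests on results
of Druel \cite{Dru} and Markman \cite{Mar}, and so on the minimal model program,
which we do not use.

Several of the ideas below are borrowed. Constructing $P$ as an extremal
subdivisor is Bauer's method \cite{Bau,BCK}. He maximizes among \emph{nef}
subdivisors, and needs a separate lemma on matrices for 2). The passage from a
quadratic optimization problem to conditions like 1) and 3) is standard in the
theory of linear complementarity \cite{CPS}. Splitting a divisor into its
positive and negative coefficients is the usual proof of the negativity lemma,
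cf.\ \cite[Lemma 4.1]{BCK}. Combining rational singularities with Hodge symmetry
to control forms on exceptional sets is a device of Namikawa \cite{Nam}, Wierzba
\cite{Wie} and Kaledin \cite{Kal}; the first half of the proof of
Lemma \ref{lem:orth} is an easy global version of \cite[Lemma 2.9]{Kal}. The
antecedents of Section \ref{s:rat} are listed in Remark \ref{rem:known}.

\section{Preliminaries}

\subsection{Symplectic singularities}\label{ss:sing}
Throughout, $X$ is a normal connected compact K\"ahler variety of dimension
$2n$, and $\sigma$ is a holomorphic symplectic form on $X_{\rm reg}$ which
extends holomorphically to resolutions. Unless we say otherwise, resolutions are
projective morphisms, so that their sources are K\"ahler. We need two standard
facts.

First, $X$ has rational singularities \cite[Proposition 1.3]{Bea}. Thus
$\pi^*\colon H^i(X,\cO_X)\to H^i(Y,\cO_Y)$ is bijective for every resolution
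$\pi\colon Y\to X$ and every $i$.

Second, let $U\subset X$ be the set of points near which $X$ is the product of a
manifold and a smooth or ADE surface germ. Then $\Sigma=X\setminus U$ is a closed
analytic subset of codimension at least $3$. (The codimension is even at least
$4$ by \cite[Proposition 1.6]{Nam}.) On $U$, every Weil divisor is locally
$\Q$-Cartier.

\subsection{The form on Weil divisors}\label{ss:form}
Fix a resolution $\pi\colon Y\to X$. For a Weil divisor $D$ on $X$, let
$\pi^\dagger D$ be the closure in $Y$ of the pull-back of $D|_U$. It is a
$\Q$-divisor with $\pi_*\pi^\dagger D=D$, and it is effective if $D$ is. We
extend $\pi^\dagger$ linearly to the space $\Div_\R(X)$ of Weil $\R$-divisors.
Let $\eta$ be the holomorphic $(2n-2)$-form $\sigma^{n-1}$ on $Y$. For
$\R$-divisors $A,A'$ on $Y$ and $D,D'$ on $X$, put
\[
 \langle A,A'\rangle=\frac n2\int_Y c_1(A)\,c_1(A')\,\eta\bar\eta,
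 \qquad q(D,D')=\langle\pi^\dagger D,\pi^\dagger D'\rangle,
 \qquad q(D)=q(D,D).
\]
This is the form $q_{X,\sigma}$ of \cite[Section 2.4]{KMPP}: the second term of
Beauville's formula, which appears there, vanishes on classes of type $(1,1)$.
Its independence of $\pi$ is checked in Remark \ref{rem:indep}.

\subsection{Degrees on a prime divisor}\label{ss:deg}
Let $C\subset Y$ be a prime divisor and $\nu\colon Z\to C$ a resolution. Put
$\eta_Z=\nu^*\eta$ and, for a line bundle or an $\R$-divisor class $L$ on $Z$,
\[
 \deg L=\frac n2\int_Z c_1(L)\,\eta_Z\bar\eta_Z,
 \qquad\text{so that}\qquad \langle A,C\rangle=\deg\nu^*A .
\]
The form $\eta_Z\bar\eta_Z$ is closed, and it is semipositive because $2n-2$ is
even. So effective divisors, and more generally pseudoeffective line bundles,
have non-negative degree. In particular,
\begin{equation}\label{eq:pos}
 \langle A,C\rangle\geq0\quad
 \text{if $A$ is effective and does not contain $C$.}
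\end{equation}
Suppose that a dense Zariski open subset of $Z$ has a proper submersion $f$ onto
a connected manifold $B$ of dimension $2n-2$, and that $\eta_Z=f^*\tau$ on this
subset. If $F$ is a fibre of $f$, Fubini's theorem gives
\begin{equation}\label{eq:fubini}
 \deg L=c\,(L\cdot F),\qquad c=\frac n2\int_B\tau\bar\tau .
\end{equation}
The same computation with a K\"ahler form in place of $c_1(L)$ shows that $c$ is
finite.

\section{Boucksom-Zariski decompositions on symplectic varieties}\label{s:dec}

Following \cite{BCK}, we call a real symmetric bilinear form on $\Div_\R(X)$ an
\emph{intersection product} if it is non-negative on every pair of distinct
prime divisors. We write $G=G^+-G^-$, where $G^+$ and $G^-$ are effective without
common components. An intersection product $q$ then satisfies
$q(G^+,G^-)\geq0$.

\begin{thm}\label{thm:abstract}
Let $q$ be an intersection product. Every effective $\R$-divisor $D$ is in
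exactly one way a sum $P+N$ of effective $\R$-divisors satisfying
{\rm 1)--3)}. If principal divisors lie in the kernel of $q$, then {\rm 4)}
holds too.
\end{thm}

\begin{proof}
\emph{Existence.} The $\R$-divisors between $0$ and $D$ form a compact box.
Among the points of the box where $q$ attains its maximum, choose $P$ with the
largest sum of coefficients. Put $N=D-P$.

Let $E$ be a prime divisor. If $E$ is not a component of $P$, then
$q(P,E)\geq0$ by hypothesis. If it is, then $q(P-tE)\leq q(P)$ for small $t>0$,
so again $q(P,E)\geq0$. This proves 1).

Let $G\neq0$ be effective and supported on $N$. For small $t>0$, the divisor
$P+tG$ lies in the box and has a larger sum of coefficients than $P$. Hence
\[
 0>q(P+tG)-q(P)=2t\,q(P,G)+t^2q(G).
\]
As $q(P,G)\geq0$, this forces $q(G)<0$ and $q(P,G)=0$, which gives 3). For an
arbitrary $G\neq0$ supported on $N$ we get $q(G)\leq q(G^+)+q(G^-)<0$, which
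is 2).

\emph{Uniqueness and sections.} We claim that every decomposition with 1)--3)
has the following property:
\begin{equation}\label{eq:min}
 \text{if $M\geq0$ and $D-M$ is $q$-nef, then $M\geq N$.}
\end{equation}
Indeed, $G=(N-M)^+$ lies between $0$ and $N$, so $q(P,G)=0$ by 1) and 3). Thus
\[
 q(G)\geq q(N-M,G)=q(D-M,G)\geq0,
\]
and $G=0$ by 2).

If $D=P'+N'$ is a second decomposition, \eqref{eq:min} gives $N'\geq N$, and
$N'=N$ by symmetry. For 4) we may assume $k>0$. If $h\neq0$ is a meromorphic
function with $\dv h+kD\geq0$, then \eqref{eq:min} applies to
$M=D+\frac1k\dv h$ and gives $\dv h+kP\geq0$. The other inclusion holds because
$P\leq D$.
\end{proof}

We return to the form $q$ of Section \ref{ss:form}.

\begin{lemma}\label{lem:orth}
Let $C\subset Y$ be a $\pi$-exceptional prime divisor. Then
$\langle\pi^\dagger D,C\rangle=0$ for every Weil divisor $D$ on $X$. If
$\pi(C)\subset\Sigma$, then $\langle A,C\rangle=0$ for every divisor $A$ on $Y$.
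\end{lemma}

\begin{proof}
Choose resolutions $B\to\pi(C)$ and $\nu\colon Z\to C$ such that $\pi$ lifts to a
holomorphic map $f\colon Z\to B$. The class of $\bar\eta$ in
$H^{2n-2}(Y,\cO_Y)$ comes from $X$, because $X$ has rational singularities.
Since $Z\to X$ factors through $f$, the class of $\bar\eta_Z$ comes from
$H^{2n-2}(B,\cO_B)$. On compact K\"ahler manifolds, conjugation identifies
$H^p(\cO)$ with $H^0(\Omega^p)$, compatibly with pull-back. Therefore
$\eta_Z=f^*\tau$ for a holomorphic $(2n-2)$-form $\tau$ on $B$.

If $\dim B<2n-2$, which is the case when $\pi(C)\subset\Sigma$, then $\tau=0$ and
all degrees on $Z$ vanish. Otherwise $\dim B=2n-2$, and a general fibre $F$ of
$f$ is a curve lying over a point of $U$. A multiple of $D$ is principal near
that point, so $\nu^*\pi^\dagger D\cdot F=0$. Now apply \eqref{eq:fubini}.
\end{proof}

\begin{thm}\label{thm:product}
The form $q$ is an intersection product, and principal divisors lie in its
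kernel.
\end{thm}

\begin{proof}
For an $\R$-divisor $A$ on $Y$, the difference $A-\pi^\dagger\pi_*A$ is
$\pi$-exceptional. So Lemma \ref{lem:orth} gives the projection formula
\begin{equation}\label{eq:proj}
 q(D,\pi_*A)=\langle\pi^\dagger D,A\rangle .
\end{equation}
If $D$ and $E$ are distinct prime divisors, take for $A$ the strict transform of
$E$. Then $q(D,E)\geq0$ by \eqref{eq:pos}. If $h\neq0$ is a meromorphic function,
take $A=\dv(h\circ\pi)$. Then $c_1(A)=0$, so $q(D,\dv h)=0$.
\end{proof}

\begin{cor}\label{cor:real}
Theorem \ref{thm:main} holds with $\R$-divisors in place of $\Q$-divisors. It
holds as stated if $q$ is proportional to a form with rational values on Weil
divisors.
\end{cor}

\begin{proof}
The first claim follows from Theorems \ref{thm:abstract} and \ref{thm:product}.
Write $N=\sum_{i=1}^r a_iN_i$ with distinct prime divisors $N_i$ and $a_i>0$. By
1) and 3),
\begin{equation}\label{eq:system}
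 \sum_i a_i\,q(N_i,N_j)=q(D,N_j)\qquad(1\leq j\leq r).
\end{equation}
This linear system is non-singular by 2), which gives the second claim.
\end{proof}

\begin{remark}\label{rem:indep}
Let $\pi'\colon Y'\to X$ be any resolution, projective or not, and suppose that
$\pi=\pi'\circ\mu$ for a morphism $\mu$. Then $\mu_*\pi^\dagger D=\pi'^\dagger D$.
Taking $A=\mu^*\pi'^\dagger D'$ in \eqref{eq:proj}, we see that $\pi$ and $\pi'$
define the same $q(D,D')$. Any two resolutions are dominated by a projective one,
so $q$ does not depend on $\pi$.

If $D$ is $\Q$-Cartier, then $\pi^*D-\pi^\dagger D$ lies over $\Sigma$, and
$q(D)=\langle\pi^*D,\pi^*D\rangle$ by Lemma \ref{lem:orth}. For $X$ primitive
symplectic and $\sigma$ normalized, this is the Beauville-Bogomolov-Fujiki square
of $D$. So the last sentence of Theorem \ref{thm:main} is a special case of the
rest.
\end{remark}

\begin{remark}
We test nefness against all effective Weil divisors, as in
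\cite[Definitions 3.2 and 3.4]{KMPP}. The introduction of that paper mentions
only Cartier divisors, but uniqueness requires the former convention. For
example, let $S$ be a K3 surface of degree $2$ and Picard number $1$, and let
$S^{[2]}\to X$ be the flopping contraction (see \cite[Section 13]{BM}). The image
$E$ of the Hilbert-Chow divisor has $q(E)<0$. Since $X$ has Picard number $1$,
the divisor $E$ pairs non-negatively with every effective Cartier divisor. Both
$(P,N)=(E,0)$ and $(P,N)=(0,E)$ would then qualify.
\end{remark}

\section{Rationality and bounds for the denominators}\label{s:rat}

We now show that, in all cases, each equation of \eqref{eq:system} is
proportional to one with rational coefficients. We quote two results on a
connected compact K\"ahler manifold $Z$.

\begin{itemize}
\item[(B)] If $Z$ carries a possibly singular holomorphic foliation by curves
whose canonical bundle is not pseudoeffective, then a rational curve passes
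through every point of $Z$ (Brunella \cite{Bru1}, \cite[Theorem 1.1]{Bru2}).
\item[(C)] If $Z$ is covered by rational curves, then a dense Zariski open subset
of $Z$ has a proper submersion $f$ onto a manifold $B$ whose fibres are
rationally connected of positive dimension (the rational quotient of Campana
\cite{Cam}; see also \cite[Section 6]{CH}).
\end{itemize}

The fibres in (C) have no non-zero holomorphic forms of positive degree. The
filtration of $\Omega^m_Z$ with quotients
$f^*\Omega_B^{m-p}\otimes\Omega^p_{Z/B}$ therefore shows that, on the domain of
$f$, every holomorphic form is pulled back from $B$.

In this section we choose $\pi$ crepant over $U$, and $\pi=\mathrm{id}$ if $X$ is
smooth. To obtain such a $\pi$, blow up the reduced singular locus repeatedly.
Over $U$ this produces, in finitely many steps, the minimal resolution of the
transversal ADE singularities. Then resolve what remains without changing the
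smooth locus.

\begin{prop}\label{prop:curve}
Let $E\subset X$ be a prime divisor with $q(E)<0$. There are a rational curve
$\ell\subset Y$ and a real number $c>0$ such that
\[
 q(D,E)=c\,(\pi^\dagger D\cdot\ell)\quad\text{for all }D\in\Div_\R(X),
 \qquad\text{and}\qquad |q(E)|\leq2c .
\]
\end{prop}

\begin{proof}
Let $C$ be the strict transform of $E$ and $\nu\colon Z\to C$ a resolution. By
adjunction, $K_Z=\nu^*(K_Y+C)-G+R$, where $G\geq0$ comes from the conductor of
the normalization of $C$ and $R$ is $\nu$-exceptional. The components of $R$ have
images of dimension less than $2n-2$, so $\eta_Z$ restricts to zero on them and
$\deg R=0$. The divisor $K_Y=\dv(\sigma^n)$ lies over $\Sigma$, so
$\langle K_Y,C\rangle=0$ by Lemma \ref{lem:orth}. Using \eqref{eq:pos} and
\eqref{eq:proj}, we obtain
\begin{equation}\label{eq:adj}
 \deg K_Z\leq\langle C,C\rangle\leq\langle\pi^\dagger E,C\rangle=q(E)<0 .
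\end{equation}

In particular, $\eta_Z$ is a non-zero section of
$\Omega_Z^{2n-2}\cong T_Z\otimes K_Z$. It defines a foliation by curves with
canonical bundle $K_Z-G'$, where $G'\geq0$ is the divisorial part of its zero
locus. This bundle has negative degree, so it is not pseudoeffective. By (B) and
(C) we have $\eta_Z=f^*\tau$, with $f$ the rational quotient. Since $\tau$ is a
non-zero $(2n-2)$-form and $\dim B<\dim Z=2n-1$, we have $\dim B=2n-2$, and the
fibres of $f$ are smooth rational curves.

Let $F$ be a general fibre and $\ell=\nu(F)$. Formula \eqref{eq:fubini} holds
with $c>0$ and gives
$q(D,E)=\langle\pi^\dagger D,C\rangle=c\,(\pi^\dagger D\cdot\ell)$. It also gives
$\deg K_Z=-2c$, so $|q(E)|\leq2c$ by \eqref{eq:adj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:real}, it remains to see that the $a_i$ are rational. Each
$N_j$ has negative square, so Proposition \ref{prop:curve} provides $\ell_j$ and
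$c_j$. Divide the $j$-th equation of \eqref{eq:system} by $c_j$:
\begin{equation}\label{eq:system2}
 \sum_i a_i\,(\pi^\dagger N_i\cdot\ell_j)=\pi^\dagger D\cdot\ell_j
 \qquad(1\leq j\leq r).
\end{equation}
This is a non-singular system with rational coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:den}]
Boucksom's decomposition has $N\geq0$ and satisfies 1)--3)
\cite[Section 4]{Bou}, so \eqref{eq:system2} holds. We may assume $N\neq0$. Now
$\pi=\mathrm{id}$, and the system has integer coefficients. Let $\delta$ be the
absolute value of its determinant. As in \cite{BPS}, Cramer's rule shows that
$\delta N$ is integral, and hence so is $\delta P$. Hadamard's inequality for the
positive definite matrix $(-q(N_i,N_j))$ gives
\[
 \delta=\frac{\det(-q(N_i,N_j))}{c_1\cdots c_r}
 \leq\prod_{j=1}^r\frac{|q(N_j)|}{c_j}\leq2^r .
\]
The $N_j$ span a negative definite subspace of dimension $r$ in the
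N\'eron-Severi space, and an ample class has positive square. So $r\leq\rho-1$.
\end{proof}

\begin{remark}\label{rem:irr}
Some argument beyond linear algebra is needed for rationality. If $e_1,e_2$ have
Gram matrix $\left(\begin{smallmatrix}-1&a\\a&1\end{smallmatrix}\right)$ with
$0<a<1$ irrational, the positive part of $e_1+e_2$ is $ae_1+e_2$. Moreover, $q$
need not be proportional to a rational form. Let $S$ be a K3 surface with a
symplectic form $s$ and an ample divisor $H$. On $S\times S$, the form
$\sigma=p_1^*s+t\,p_2^*s$ gives $q(p_1^*H)/q(p_2^*H)=|t|^2$ for any $t\in\C^*$.
\end{remark}

\begin{remark}\label{rem:known}
On irreducible symplectic manifolds, prime divisors of negative square are
uniruled by \cite[Proposition 4.7]{Bou}. In the projective case, their duality
with the ruling curve is due to Druel and Markman \cite{Dru,Mar}; see
\cite{LMP1,LMP2} for projective primitive symplectic varieties. The foliation
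used above is the characteristic foliation of $E$, for which we refer to
\cite{AH}. Section 4.3 of that survey deduces uniruledness from adjunction in the
smooth projective case, by means of the Miyaoka-Mori criterion.
\end{remark}

\end{document}
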